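\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{remark}{Remark}
\def\E{\mathrm{E}}
\def\var{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\tr{\mathrm{tr}}
\def\T{\top}
\def\bR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\hw{\widehat w}
\def\tY{\widetilde Y}

\title{\bf\Large Prediction-Powered Inference by Design:\\ $r$ Auxiliary Functions Cost Exactly $r$ Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prediction-powered methods aim to match an oracle that knows the best linear adjustment for a set of auxiliary functions. With randomly chosen labels, no estimator can do so in all finite populations, even up to a constant factor. We show that the goal can be met when the analyst chooses which units to label. For any population, any $r$ auxiliary functions and any budget $n>r$, we construct random probability weights on at most $n$ units. The weights reproduce the auxiliary means exactly. For every outcome, the weighted mean is unbiased, and its variance is at most the oracle residual variance divided by $n-r$. No condition on leverage, tails or prediction quality is needed. The constant, including its finite-population correction, cannot be improved by any procedure, even an adaptive or biased one. The asymptotic variance of empirical likelihood-based prediction-powered inference thereby becomes a finite-sample upper bound, with $n-r$ in place of $n$. We also obtain efficient Wald inference for approximating bases of size $r=o(n)$, and exact confidence intervals for bounded outcomes. Geometrically, the result is a sharp common generalization of Carath\'eodory's theorem and Maurey's lemma.
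\end{abstract}

\section{Introduction}\label{sec:intro}

In many studies, covariates and machine predictions are available for a large pool of units, while trusted outcomes can be bought for only a few. Prediction-powered inference uses the predictions to make those few labels go further (Angelopoulos et al., 2023a). Two properties are sought. An estimator is \emph{safe} if it is no less precise than the one that ignores the predictions. It is \emph{efficient} if it extracts all the variance reduction they offer.

Suppose that the pool has $N=n+m$ units with covariates $X_i$ and predictions $\tY_i$, and that $n$ outcomes $Y_i$ will be observed. Let $h(\tY,X)\in\bR^r$ be an auxiliary function and $g(Y,X)$ a function whose mean is of interest. Decompose
\begin{equation}\label{eq:UC}
\cov(g)=U_h+C_h,
\end{equation}
where $C_h$ is the covariance of the best linear predictor of $g$ from $h$, and $U_h$ is the residual covariance. Wang, Wen and Zou (2025) reweight a random labeled sample by empirical likelihood, so that it reproduces the pool mean of $h$. Their method, called EPI, has three attractive features. Its weights form a probability distribution, they serve every $g$ at once, and no tuning parameter is involved. For fixed $r$ and large $n$, the covariance of the weighted mean is approximately
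\begin{equation}\label{eq:asymp}
\frac{U_h}{n}+\frac{C_h}{N}.
\end{equation}

Formula \eqref{eq:asymp} is a limit, whereas the method is most needed when labels are scarce. In finite samples the weights may fail to exist, and the estimator is generally biased. Mani et al.\ (2025) showed that even tuning a single coefficient can increase the variance. Enlarging $h$ reduces \eqref{eq:asymp} but makes these problems worse. It is therefore natural to ask whether \eqref{eq:asymp} can be guaranteed at a given sample size, and at what price.

In this paper we answer the question for studies in which the analyst decides which units to label. We use the auxiliary constraints to select the sample as well as to weight it. The resulting weights are nonnegative, exactly calibrated and exactly unbiased. For every distribution, every square-integrable $g$ and every $n>r$, the covariance of the weighted mean is at most
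\[
\frac{U_h}{n-r}+\frac{C_h}{N}.
\]

The contributions are the following.
\begin{itemize}
\item \textbf{A finite-sample oracle guarantee.} An explicit design attains the oracle residual variance with $n-r$ labels, for all outcomes simultaneously (Theorems~\ref{thm:main} and~\ref{thm:pool}).
\item \textbf{The exact price of auxiliary information.} No procedure has a smaller constant, and under simple random labeling no constant is finite (Theorem~\ref{thm:lower}).
\item \textbf{Inference with many auxiliary functions.} Wald inference is efficient for any approximating basis with $r=o(n)$, with no leverage condition and no approximation rate. For bounded outcomes there are intervals with guaranteed coverage (Theorems~\ref{thm:clt} and~\ref{thm:exact}).
\end{itemize}

\subsection{Related work}

Power tuning, recalibration and basis expansion give asymptotic safety or efficiency for randomly labeled data (Angelopoulos et al., 2023b; Ji et al., 2025; Xu et al., 2025). So do recent calibration methods (Lee and Kim, 2026; van der Laan and van der Laan, 2026), which descend from Deville and S\"arndal (1992). Label selection has been studied through unequal probabilities (Zrnic and Cand\`es, 2024) and stratification (Fisch et al., 2024). Fine stratification is known to be asymptotically efficient (Bai et al., 2023).

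The idea of running a martingale inside the set of calibrated weights comes from the cube method of Deville and Till\'e (2004). That method fixes the inclusion probabilities, and its final balance is approximate. The Gram--Schmidt walk design of Harshaw et al.\ (2024) has a finite-sample covariance bound, which trades approximate balance against robustness and involves the largest covariate norm. The rounding method of Bansal (2019) combines linear constraints with concentration, at a loss in the constant. For $r=0$ and $n$ dividing $N$, our bound is attained by the design of Rao, Hartley and Cochran (1962).

Two lines of work in numerical analysis are close to ours. Recombination gives nonnegative, exactly calibrated weights on $r+1$ points (Litterer and Lyons, 2012; Hayakawa et al., 2022), but its residual bound has no factor $1/(n-r)$. Volume sampling gives unbiased estimators and bounds with such a factor (Derezi\'nski and Warmuth, 2018; Belhadji et al., 2020). Its weights can be negative, and the factor applies to homoscedastic noise or to one prescribed kernel. We borrow backward elimination from this literature (see also de Hoog and Mattheij, 2007). Our matrix equation is a variant of the one defining Tyler's (1987) scatter estimator. We know of no earlier construction that combines nonnegativity, exact calibration, unbiasedness and the sharp variance bound for every outcome.

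\subsection{Organization}

Section~\ref{sec:method} gives the design, its optimality and the resulting inference. Section~\ref{sec:ext} treats distribution learning, unequal labeling probabilities and auxiliary functions of large dimension. Section~\ref{sec:con} concludes. All proofs are in the supplementary material.

\textbf{Notation.} For a probability vector $w$ on $\{1,\dots,N\}$ and values $f=(f_1,\dots,f_N)$, let $w(f)=\sum_iw_if_i$. For real $f$, let
\[
\var_w(f)=w(f^2)-w(f)^2,\qquad R_w(f)=\min_{\beta\in\bR^r}\var_w(f-\beta^\T h).
\]
We write $A\preceq A'$ when $A'-A$ is positive semidefinite, and $z_{\alpha/2}$ for the upper $\alpha/2$ standard normal quantile.

\section{Calibration by design}\label{sec:method}

\subsection{A known population}

Consider first a finite population with known probability vector $\pi$ and known auxiliary values $h_1,\dots,h_N\in\bR^r$. The outcomes $f_1,\dots,f_N$ are arbitrary fixed numbers, and the target is $\pi(f)$. Throughout, $0\le r<n<N$.

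The design starts from $w=\pi$ and repeats the following steps while $w$ has more than $n$ nonzero entries.
\begin{enumerate}
\item Let $\cS$ be the support of $w$. Take an orthonormal basis $\phi_1,\dots,\phi_t$ of the subspace of $L^2(w)$ orthogonal to the constants and the coordinates of $h$. For $i\in\cS$, put $a_i=(\phi_1(i),\dots,\phi_t(i))^\T$.
\item Find the positive definite matrix $B$ that solves
\begin{equation}\label{eq:B}
B=Q(B)^{-1/2},\qquad Q(B)=\sum_{j\in\cS:\,a_j\neq0}w_j\,\frac{a_ja_j^\T}{a_j^\T Ba_j}.
\end{equation}
\item Put $\mu_j=\max_{i\in\cS}a_i^\T Ba_j$. Draw $j\in\cS$ with probability proportional to $w_j\mu_j$, and update
\begin{equation}\label{eq:update}
w_i\ \longleftarrow\ w_i\Big(1-\frac{a_i^\T Ba_j}{\mu_j}\Big),\qquad i\in\cS.
\end{equation}
\end{enumerate}
Each round removes at least one unit from the support. Call the final vector $\hw$. The units in its support are labeled, and $\pi(f)$ is estimated by $\hw(f)$.

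\begin{thm}\label{thm:main}
The design is well defined. It returns a random probability vector $\hw$ with at most $n$ nonzero entries, such that
\begin{enumerate}
\item[(a)] $\hw(h)=\pi(h)$ in every realization;
\item[(b)] $\E(\hw)=\pi$;
\item[(c)] for every $f\in\bR^N$,
\[
\var\{\hw(f)\}\le\kappa\,R_\pi(f),\qquad
\kappa=\frac{N-n}{(n-r)(N-r-1)}\le\frac1{n-r}.
\]
\end{enumerate}
\end{thm}

The constant $\kappa$ is the variance factor for a simple random sample of $n-r$ units out of $N-r$. Thus $r$ labels pay for the oracle coefficients of all outcomes at once. With one predictor, the estimator is as precise as an optimally tuned one based on $n-1$ labels.

The proof rests on one property of \eqref{eq:B}. It spreads the cost of removing a unit evenly over the $t$ directions that the constraints leave free, so that each bears a fraction at most $1/t^2$. These costs telescope to $\kappa$.

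\begin{remark}[On computation]
The iteration $B\leftarrow Q(B)^{-1/2}$ converges geometrically from any positive definite starting value (Lemma~\ref{lem:B}). One iteration costs $O(|\cS|^3)$ operations, and there are at most $N-n$ rounds. Nonnegativity, (a) and (b) hold for every positive definite $B$, so stopping the iteration early affects only (c). For $r=0$ and uniform $\pi$, the design is simple random sampling without replacement.
\end{remark}

To assess optimality, we allow any \emph{procedure} that knows $(\pi,h)$, observes at most $n$ outcomes and returns an estimate $\widehat\theta$. It may be randomized, may choose units in light of earlier outcomes, and may use any estimator. We say that it has \emph{constant $c$} if
\[
\E\{\widehat\theta-\pi(f)\}^2\le c\,R_\pi(f)\qquad\text{for all }f\in\bR^N.
\]

\begin{thm}\label{thm:lower}
Fix $r<n<N$.
\begin{enumerate}
\item[(a)] For every $c<\kappa$ there is a population $(\pi,h)$ on which no procedure has constant $c$. If $c<(1-r/N)\kappa$, then $\pi$ can be taken uniform.
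\item[(b)] If $r\ge1$, there is a population with uniform $\pi$ on which no estimator based on a simple random sample of $n$ labels has a finite constant.
\end{enumerate}
\end{thm}

So $\kappa$ is the exact minimax constant. Requiring unbiasedness, nonnegative weights and a nonadaptive design costs nothing. Control over the labeling, on the other hand, cannot be dispensed with.

\subsection{A finite unlabeled pool}

Now let $(Y_i,\tY_i,X_i)$, $i=1,\dots,N$, be independent and identically distributed. Apply the design with uniform $\pi$ and $h_i=h(\tY_i,X_i)$, where $h$ is square-integrable. Write $g_i=g(Y_i,X_i)$.

\begin{thm}\label{thm:pool}
For every square-integrable, vector-valued $g$, we have $\E\{\hw(g)\}=\E(g)$ and
\[
\cov\{\hw(g)\}\ \preceq\ \frac{U_h}{n-r}+\frac{C_h}{N}\ \preceq\ \frac{\cov(g)}{n-r}.
\]
\end{thm}

The first inequality is the finite-sample form of \eqref{eq:asymp}. The second is a finite-sample form of safety: the estimator is never worse than the supervised mean of $n-r$ labels.

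For comparison, take random labels, jointly Gaussian $(g,h)$ and a known $\E(h)$. The regression estimator then has variance $U_h(n-2)/\{n(n-r-2)\}$ for $n>r+2$ (Lavenberg and Welch, 1981). This exceeds $U_h/(n-r)$ when $r\ge1$ and $U_h>0$. The design therefore achieves, for all distributions, slightly more than regression adjustment achieves for Gaussian ones.

\subsection{Inference}

We first let the auxiliary function grow with $n$. Let $W$ be a fixed summary of $(\tY,X)$, such as the prediction alone or the whole pair.

\begin{asmp}\label{asmp:h}
The function $h=h_n$ is a square-integrable function of $W$ of dimension $r=o(n)$, and $\gamma_n=n/N\to\gamma\in[0,1]$. The function $g$ is square-integrable, and $s^*=\E(g\mid W)$ satisfies
\[
\inf_{c,A}\E\|s^*-c-Ah_n\|^2\to0.
\]
\end{asmp}

Suppose that $h_n$ includes the cell indicators of nested finite partitions that generate the $\sigma$-field of $W$. By martingale convergence, the last condition then holds for every distribution and every square-integrable $g$.

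Let $\widehat\Sigma$ be the covariance of $g$ under $\hw$. Let $\widehat U$ be the covariance under $\hw$ of the residual from the $\hw$-weighted least squares regression of $g$ on $(1,h)$. Put
\[
V=\cov(g)-(1-\gamma)\cov(s^*),\qquad \widehat V=(1-\gamma_n)\widehat U+\gamma_n\widehat\Sigma.
\]

\begin{thm}\label{thm:clt}
(a) Under Assumption~\ref{asmp:h}, $\sqrt n\{\hw(g)-\E(g)\}\rightsquigarrow\mathcal N(0,V)$, and $\widehat V\to V$ in probability.

(b) Let $g_\theta\in\bR^q$ and $\theta\in\bR^p$, with $q\ge p$ and $\E(g_{\theta^*})=0$. Suppose that $g_\theta$ is continuously differentiable in a neighborhood of $\theta^*$, on which $\|g_\theta\|^2$ and $\|\partial g_\theta/\partial\theta\|$ have an integrable envelope. Suppose that Assumption~\ref{asmp:h} holds for $g_{\theta^*}$, that $V$ is positive definite, and that $J=\E(\partial g_{\theta^*}/\partial\theta)$ has rank $p$. Compute $\widehat V$ at a consistent estimate of $\theta^*$. Then $\widehat V\to V$ in probability, and any consistent local minimizer $\widehat\theta$ of $\hw(g_\theta)^\T\widehat V^{-1}\hw(g_\theta)$ satisfies
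\[
\sqrt n(\widehat\theta-\theta^*)\rightsquigarrow\mathcal N\{0,(J^\T V^{-1}J)^{-1}\}.
\]
\end{thm}

For $W=(\tY,X)$ and $q=p$, this is the semiparametric bound for randomly labeled data (Ji et al., 2025; Wang, Wen and Zou, 2025). Since $V\preceq\cov(g_{\theta^*})$, the estimator is also asymptotically safe for $q>p$, whatever the value of $\gamma$.

Replication gives inference without any approximation assumption. Let $K$ divide $n$ and $N$, with $n/K>r$. Split the pool into $K$ equal blocks, and apply the design independently in each with budget $n/K$. For real $g$, let $T_1,\dots,T_K$ be the block estimates. Let $(D_0,\dots,D_K)$ be uniform on the simplex and independent of the data. Define $L(T)$ as the $\alpha/2$ quantile of $\sum_{k=1}^KD_kT_k$ given the data. This is the confidence bound of Gaffke (2005).

\begin{thm}\label{thm:exact}
The $T_k$ are independent, identically distributed and unbiased for $\E(g)$. Their average has variance at most $U_h/(n-Kr)+C_h/N$. If $0\le g\le1$, then
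\[
\Pr\{L(T)\le\E(g)\le1-L(1-T)\}\ge1-\alpha.
\]
If moreover $K/\sqrt n\to\infty$, $Kr/n\to0$ and $U_h+\gamma_nC_h\to\sigma^2$, then the length of this interval is at most $\{2z_{\alpha/2}\sigma+o_P(1)\}/\sqrt n$.
\end{thm}

Coverage follows from the one-sample theorem of Vlassis and Thomas (2026). It applies because the weights are unbiased and nonnegative, so that each $T_k$ has the right mean and lies in $[0,1]$. The length calculation parallels that of Ming et al.\ (2026), and allows $r=o(\sqrt n)$.

\section{Extensions: distribution learning and richer designs}\label{sec:ext}

\subsection{Distribution learning}

The function $\widehat F(y,x)=\sum_i\hw_iI(Y_i\le y,X_i\le x)$ is a proper distribution function. By Theorem~\ref{thm:pool}, it is unbiased and obeys the oracle variance bound at every $(y,x)$. Hilbertian distances between distributions, such as kernel discrepancies, are covered by the next result.

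\begin{cor}\label{cor:CM}
Let $x_1,\dots,x_N$ lie in a Hilbert space, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of their covariance operator under $\pi$. For every $h$, the weights of Theorem~\ref{thm:main} satisfy
\[
\hw(h)=\pi(h),\qquad \E\|\hw(x)-\pi(x)\|^2\le\frac{1}{n-r}\sum_{j\ge1}\sigma_j.
\]
If $h$ consists of the first $r$ principal components of $x$, the sum may be restricted to $j>r$.
\end{cor}

For $n=r+1$ this contains Carath\'eodory's theorem. For $r=0$ it is Maurey's lemma in Hilbert space (Pisier, 1981). For kernel quadrature with convex weights, it divides the spectral tail in the recombination bounds of Hayakawa et al.\ (2022) by $n-r$.

\subsection{Unequal probabilities and large dictionaries}

When some predictions are known to be less reliable than others, labels should be concentrated on them. This costs one further label.

\begin{cor}\label{cor:active}
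Let $\nu$ be a positive probability vector, and let $n>r+1$. There is a random probability vector $\hw$ with at most $n$ nonzero entries that satisfies Theorem~\ref{thm:main}(a)--(b) and, for every $f$,
\[
\var\{\hw(f)\}\le\frac1{n-r-1}\min_{c,\beta}\sum_i\frac{\pi_i^2}{\nu_i}(f_i-c-\beta^\T h_i)^2.
\]
\end{cor}

When $h$ has more than $n$ coordinates, its effective dimension takes the place of $r$.

\begin{cor}\label{cor:ridge}
Let $h$ have any dimension, with covariance matrix $\Sigma$ under $\pi$. Let $\lambda>0$, and let $r<n$ be an integer with $\tr\{\Sigma(\Sigma+\lambda I)^{-1}\}\le r$. There is a random probability vector $\hw$ with at most $n$ nonzero entries such that $\E(\hw)=\pi$ and, for every $f$,
\[
\var\{\hw(f)\}\le\frac1{n-r}\min_\beta\big\{\var_\pi(f-\beta^\T h)+\lambda\|\beta\|^2\big\}.
\]
\end{cor}

\section{Concluding remarks}\label{sec:con}

When labels are chosen by design, the guarantees sought in prediction-powered inference hold in finite samples. Their minimax price is one label per auxiliary function. The result does not apply to labels that have already been collected at random, and Theorem~\ref{thm:lower} shows that it cannot.

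Three questions remain. First, we have not proved asymptotic normality for a single run of the design when the span of $h$ fails to approximate $s^*$; Theorem~\ref{thm:exact} avoids the issue by replication. Second, it would be useful to have exponential tail bounds with the same variance constant. Third, the algorithm is expensive for very large pools. Blocking reduces the cost at the price of $(K-1)r$ further labels, and a faster version with the sharp constant is desirable.

\section*{References}
\begingroup\small\parindent0pt\parskip2pt
Angelopoulos, A. N., Bates, S., Fannjiang, C., Jordan, M. I. and Zrnic, T. (2023a). Prediction-powered inference. \emph{Science} 382, 669--674.

Angelopoulos, A. N., Duchi, J. C. and Zrnic, T. (2023b). PPI++: Efficient prediction-powered inference. arXiv:2311.01453.

Bai, Y., Liu, J., Shaikh, A. M. and Tabord-Meehan, M. (2023). On the efficiency of finely stratified experiments. Preprint.

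Bansal, N. (2019). On a generalization of iterated and randomized rounding. \emph{STOC}.

Belhadji, A., Bardenet, R. and Chainais, P. (2020). Kernel interpolation with continuous volume sampling. \emph{ICML}.

de Hoog, F. R. and Mattheij, R. M. M. (2007). Subset selection for matrices. \emph{Linear Algebra Appl.} 422, 349--359.

Derezi\'nski, M. and Warmuth, M. K. (2018). Reverse iterative volume sampling for linear regression. \emph{J. Mach. Learn. Res.} 19.

Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.} 87, 376--382.

Deville, J.-C. and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \emph{Biometrika} 91, 893--912.

Fisch, A., Maynez, J., Hofer, R. A., Dhingra, B., Globerson, A. and Cohen, W. W. (2024). Stratified prediction-powered inference for hybrid language model evaluation. \emph{NeurIPS}.

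Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14, 451--467.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119.

Hayakawa, S., Oberhauser, H. and Lyons, T. (2022). Positively weighted kernel quadrature via subsampling. \emph{NeurIPS}.

Ji, W., Lei, L. and Zrnic, T. (2025). Predictions as surrogates: revisiting surrogate outcomes in the age of AI. arXiv:2501.09731.

Lavenberg, S. S. and Welch, P. D. (1981). A perspective on the use of control variables to increase the efficiency of Monte Carlo simulations. \emph{Management Sci.} 27, 322--335.

Lee, S. Y. and Kim, J. K. (2026). MEC: Machine-learning-assisted generalized entropy calibration for semi-supervised mean estimation. arXiv:2604.05446.

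Litterer, C. and Lyons, T. (2012). High order recombination and an application to cubature on Wiener space. \emph{Ann. Appl. Probab.} 22, 1301--1327.

Mani, P., Xu, P., Lipton, Z. and Oberst, M. (2025). No free lunch: non-asymptotic analysis of prediction-powered inference. arXiv:2505.20178.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique.

Rao, J. N. K., Hartley, H. O. and Cochran, W. G. (1962). On a simple procedure of unequal probability sampling without replacement. \emph{J. Roy. Statist. Soc. B} 24, 482--491.

Thompson, A. C. (1963). On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} 14, 438--443.

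Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.} 15, 234--251.

van der Laan, L. and van der Laan, M. (2026). Calibeating prediction-powered inference. arXiv:2604.21260.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

Wang, G., Wen, M. and Zou, C. (2025). Empirical likelihood meets prediction-powered inference. arXiv:2512.16363.

Xu, Z., Witten, D. and Shojaie, A. (2025). A unified framework for semiparametrically efficient semi-supervised learning. arXiv:2502.17741.

Zrnic, T. and Cand\`es, E. J. (2024). Active statistical inference. \emph{ICML}.
\par\endgroup

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\def\thesection{S.\arabic{section}}
\def\theequation{S.\arabic{equation}}

Section~\ref{supp:step} analyzes one round of the design. Section~\ref{supp:proofs} proves the results of the paper.

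\section{One round of the design}\label{supp:step}

Let $w$ have support $\cS$ of size $k>n$. Then $t\ge k-r-1\ge1$, and the choice of basis gives
\begin{equation}\label{eq:iso}
\sum_iw_ia_i=0,\qquad\sum_iw_ia_ih_i^\T=0,\qquad\sum_iw_ia_ia_i^\T=I_t.
\end{equation}
By Parseval's identity, for every $f$,
\begin{equation}\label{eq:parseval}
\Big\|\sum_iw_ia_if_i\Big\|^2=R_w(f).
\end{equation}

\begin{lem}\label{lem:B}
Equation \eqref{eq:B} has a unique positive definite solution, and the iteration $B\leftarrow Q(B)^{-1/2}$ converges to it geometrically. The solution satisfies $BQ(B)B=I_t$ and $\tr B\ge t^2$.
\end{lem}

\begin{proof}
By \eqref{eq:iso}, the $a_j$ span $\bR^t$, so $Q(B)$ is positive definite whenever $B$ is. The positive definite matrices form a complete metric space under
\[
d(B,B')=\min\{\delta\ge0:e^{-\delta}B\preceq B'\preceq e^\delta B\}
\]
(Thompson, 1963). If $d(B,B')\le\delta$, then each ratio $a_j^\T B'a_j/a_j^\T Ba_j$ lies in $[e^{-\delta},e^\delta]$. Hence $d\{Q(B),Q(B')\}\le\delta$. The map $A\mapsto A^{-1/2}$ reverses the order $\preceq$, so
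\[
d\{Q(B)^{-1/2},Q(B')^{-1/2}\}\le\delta/2.
\]
Banach's fixed point theorem gives the first assertion.

At the solution $Q(B)=B^{-2}$, so $BQ(B)B=I_t$ and
\[
\tr B^{-1}=\tr\{BQ(B)\}=\sum_{j:\,a_j\ne0}w_j\le1.
\]
By the Cauchy--Schwarz inequality, $t^2\le\tr B\cdot\tr B^{-1}\le\tr B$.
\end{proof}

The numbers $a_i^\T Ba_j$ do not depend on the choice of orthonormal basis, and they are limits of the iterates started at $I_t$. In particular, the design is a measurable function of its input.

\begin{lem}\label{lem:step}
The update \eqref{eq:update} produces a probability vector $w'$ whose support is a proper subset of $\cS$. It satisfies $w'(h)=w(h)$, $\E(w')=w$ and, for every $f$,
\[
\var\{w'(f)\}\le R_w(f)/t^2.
\]
\end{lem}

\begin{proof}
If $a_j=0$, then $\mu_j=0$ and $j$ is never drawn. Otherwise $\mu_j\ge a_j^\T Ba_j>0$. By \eqref{eq:iso} and Lemma~\ref{lem:B},
\[
Z:=\sum_jw_j\mu_j\ge\sum_jw_ja_j^\T Ba_j=\tr B\ge t^2.
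\]
We have $w'_i=w_i(1+a_i^\T v)$, where $v=-Ba_j/\mu_j$ with probability $w_j\mu_j/Z$. By the definition of $\mu_j$, all entries of $w'$ are nonnegative, and at least one entry in $\cS$ is zero. The first two identities in \eqref{eq:iso} give $\sum_iw_i'=1$ and $w'(h)=w(h)$.

Next, $\E(v)=-Z^{-1}B\sum_jw_ja_j=0$, so $\E(w')=w$. Using $\mu_j\ge a_j^\T Ba_j$ again,
\[
\E(vv^\T)=\frac1Z\,B\Big(\sum_{j:\,a_j\ne0}w_j\frac{a_ja_j^\T}{\mu_j}\Big)B
\preceq\frac{BQ(B)B}{Z}=\frac{I_t}{Z}\preceq\frac{I_t}{t^2}.
\]
Since $w'(f)-w(f)=v^\T\sum_iw_ia_if_i$, the variance bound follows from \eqref{eq:parseval}.
\end{proof}

\section{Proofs}\label{supp:proofs}

\subsection*{The finite-sample oracle bound (Theorem~\ref{thm:main})}

By Lemma~\ref{lem:step}, the design stops after at most $N-n$ rounds, and the successive weight vectors form a martingale that preserves $w(h)$. This proves (a) and (b).

For (c), put $M=n-r$ and define
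\[
\kappa(k)=0\quad(k\le n),\qquad\kappa(k)=\frac{k-n}{M(k-r-1)}\quad(k>n).
\]
This sequence is nondecreasing and bounded by $1/M\le1$. For $k>n$ and $u=k-r-1$, we have $1-\kappa(k)=(M-1)(u+1)/(Mu)$. It follows that
\begin{equation}\label{eq:rec}
\kappa(k)=\kappa(k-1)+\frac{1-\kappa(k-1)}{(k-r-1)^2},\qquad k>n.
\end{equation}
Indeed, for $k=n+1$ both sides equal $1/M^2$. For larger $k$, use $(u+1)/u=\{u/(u-1)\}(1-u^{-2})$.

Fix $f$, and let $\Gamma(w)$ be the variance of $\hw(f)$ when the design is started from $w$. We show by induction on the support size $k$ of $w$ that
\begin{equation}\label{eq:claim}
\Gamma(w)\le\kappa(k)\var_w(f).
\end{equation}
For $k\le n$ both sides vanish. For $k>n$, let $w'$ be the result of one round, and put $\delta=\var\{w'(f)\}$. Lemma~\ref{lem:step} gives $\delta\le\var_w(f)/(k-r-1)^2$. The martingale property gives
\[
\Gamma(w)=\delta+\E\Gamma(w'),\qquad
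\E\var_{w'}(f)=w(f^2)-\E\{w'(f)^2\}=\var_w(f)-\delta.
\]
The support of $w'$ has at most $k-1$ points. By the induction hypothesis and \eqref{eq:rec},
\begin{align*}
\Gamma(w)&\le\delta+\kappa(k-1)\{\var_w(f)-\delta\}\\
&=\kappa(k-1)\var_w(f)+\{1-\kappa(k-1)\}\delta\ \le\ \kappa(k)\var_w(f).
\end{align*}
This proves \eqref{eq:claim}.

By (a), replacing $f$ by $f-\beta^\T h$ changes $\hw(f)$ by a constant. Apply \eqref{eq:claim} to $f-\beta^\T h$ with $w=\pi$, and minimize over $\beta$. Since $\kappa(N)=\kappa$, this gives (c).\qed

\subsection*{Optimality (Theorem~\ref{thm:lower})}

Put $M=n-r$ and $H=N-r$. Give each of the first $r$ units mass $\epsilon>0$, and let $h$ be the vector of their indicators. Give each of the other $H$ units mass $\rho/H$, where $\rho=1-r\epsilon>0$. Place on $f$ the prior
\[
f_i=\xi_i\quad(i\le r),\qquad f_i=\xi_0+\zeta_i\quad(i>r),
\]
with independent $\xi_0,\dots,\xi_r\sim\mathcal N(0,\tau^2)$ and $\zeta_i\sim\mathcal N(0,1)$. The residual of $f$ vanishes on the first $r$ units and equals $\zeta_i-\bar\zeta$ on the others. Hence $\E R_\pi(f)=\rho(H-1)/H$. A procedure with constant $c$ has Bayes risk at most $c\rho(H-1)/H$, for every $\tau$.

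The choice of units depends only on outcomes already seen and on independent randomness. The posterior is therefore the Gaussian prior conditioned on the observed coordinates, and the posterior variance of $\pi(f)$ depends only on the set of observed units. If this set misses one of the first $r$ units, the posterior variance is at least $\epsilon^2\tau^2$. Otherwise the set contains $k\le M$ further units, and the posterior variance is
\[
\rho^2\Big\{\frac{H-k}{H^2}+\frac{(H-k)^2}{H^2(k+\tau^{-2})}\Big\}.
\]
This decreases in $k$. At $k=M$ it tends to $\rho^2(H-M)/(HM)$ as $\tau\to\infty$. The Bayes risk is at least the smallest posterior variance, so
\[
c\ge\rho\,\frac{H-M}{M(H-1)}=\rho\kappa.
\]
Part (a) follows by taking $\epsilon$ small, or by taking $\epsilon=1/N$.

For (b), take $\epsilon=1/N$. A simple random sample misses the first unit with probability $1-n/N$. The Bayes risk is then at least $(1-n/N)\epsilon^2\tau^2$, which is unbounded in $\tau$.\qed

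\subsection*{The bound for a random pool (Theorem~\ref{thm:pool})}

Since $N-n\le N-r-1$, we have $(N-n)(N-1)/(N-r-1)\le N-n+r$. Therefore
\begin{equation}\label{eq:arith}
\frac1N+\kappa\,\frac{N-1}{N}\le\frac1{n-r}.
\end{equation}
By taking linear combinations, it suffices to treat real $g$. Condition on the whole pool, including the unobserved outcomes. By Theorem~\ref{thm:main}, $\hw(g)$ has conditional mean $\pi(g)$ and conditional variance at most $\kappa\var_\pi(g-\beta^\T h)$, where $\beta$ is the population regression coefficient. The last sample variance has expectation $U_h(N-1)/N$. Hence $\hw(g)$ is unbiased and
\[
\var\{\hw(g)\}\le\frac{U_h+C_h}{N}+\kappa\,\frac{N-1}{N}\,U_h\le\frac{U_h}{n-r}+\frac{C_h}{N}.
\]
The second inequality of the theorem follows from $N\ge n-r$.\qed

\subsection*{Asymptotic normality (Theorem~\ref{thm:clt})}

\noindent\textbf{Fact I.} If $r=o(n)$, then $\sqrt n\max_i\hw_i\to0$ in probability. For every integrable function $\varphi$ of one observation, both $\hw(\varphi)$ and $n\sum_i\hw_i^2\varphi_i$ converge to $\E(\varphi)$ in $L^1$.

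\smallskip\noindent\emph{Proof of Fact I.} Apply Theorem~\ref{thm:main} to the indicator of unit $i$, and use \eqref{eq:arith}. This gives
\begin{equation}\label{eq:w2}
\E(\hw_i\mid\text{pool})=\frac1N,\qquad\E(\hw_i^2\mid\text{pool})\le\frac1{N(n-r)}.
\end{equation}
Let $\cS$ be a set of exactly $n$ units that contains the support of $\hw$. Then
\[
\Delta:=n\sum_{i\in\cS}(\hw_i-1/n)^2=n\sum_i\hw_i^2-1,\qquad\E(\Delta)\le\frac r{n-r}\to0.
\]
Thus $\sqrt n\max_i\hw_i\le n^{-1/2}+\Delta^{1/2}\to0$ in probability. By the Cauchy--Schwarz inequality,
\[
\sum_i|n\hw_i^2-\hw_i|\le\{(1+\Delta)\Delta\}^{1/2}\to0\quad\text{in }L^1.
\]
For bounded $\varphi$, the two limits follow from this and Theorem~\ref{thm:pool}. For integrable $\varphi$, they follow by truncation, because \eqref{eq:w2} gives $\E\hw(|\varphi|)=\E|\varphi|$ and $\E(n\sum_i\hw_i^2|\varphi_i|)\le n\E|\varphi|/(n-r)$.\qed

\smallskip\noindent\emph{Part (a).} By the Cram\'er--Wold device and polarization, we may take $g$ real. Put $\varepsilon=g-s^*$ and $\sigma^2(W)=\E(\varepsilon^2\mid W)$. Choose $s_n$ in the span of $(1,h_n)$ with $\E(s^*-s_n)^2\to0$. Then
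\[
\hw(g)-\E(g)=\hw(\varepsilon)+\{\pi(s^*)-\E(s^*)\}+\{\hw(s^*)-\pi(s^*)\}.
\]
By Theorem~\ref{thm:main}, the last term has second moment at most $\E(s^*-s_n)^2/(n-r)=o(1/n)$. The middle term, multiplied by $\sqrt n$, converges in law to $\mathcal N\{0,\gamma\var(s^*)\}$.

Let $\mathcal G$ be generated by $W_1,\dots,W_N$ and $\hw$. The design uses only the $W_i$ and independent randomness. Given $\mathcal G$, the $\varepsilon_i$ are therefore independent and centered, each with its conditional law given $W_i$. By Fact I, the conditional variance $n\sum_i\hw_i^2\sigma^2(W_i)$ of $\sqrt n\,\hw(\varepsilon)$ converges to $\E(\varepsilon^2)$.

Fix $\eta,b>0$. With probability tending to one, $\sqrt n\max_i\hw_i\le\eta/b$. On that event, the conditional Lindeberg sum at level $\eta$ is at most
\[
n\sum_i\hw_i^2\,\E\{\varepsilon_i^2I(|\varepsilon_i|>b)\mid W_i\}\ \longrightarrow\ \E\{\varepsilon^2I(|\varepsilon|>b)\}.
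\]
The limit is arbitrarily small for large $b$. Hence the conditional characteristic function of $\sqrt n\,\hw(\varepsilon)$ converges in probability to that of $\mathcal N\{0,\E(\varepsilon^2)\}$. The middle term is $\mathcal G$-measurable, so the two limits are independent. Their variances add to $V$.

By Fact I, $\widehat\Sigma\to\var(g)$. It remains to show that $\widehat U=R_{\hw}(g)\to\E(\varepsilon^2)$. The map $f\mapsto R_{\hw}(f)^{1/2}$ is a seminorm that vanishes on the span of $(1,h_n)$. Thus
\[
|R_{\hw}(g)^{1/2}-R_{\hw}(\varepsilon)^{1/2}|^2\le\hw\{(s^*-s_n)^2\},
\]
and the right side tends to zero in mean.

Let $P$ be the orthogonal projection in $\bR^N$ onto the column space of the matrix with rows $\hw_i^{1/2}(1,h_i^\T)$. Its diagonal entries satisfy $0\le\ell_i\le1$ and $\sum_i\ell_i\le r+1$. With $e=(\hw_i^{1/2}\varepsilon_i)_i$, we have $R_{\hw}(\varepsilon)=\hw(\varepsilon^2)-\|Pe\|^2$. For every $b>0$,
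\begin{align*}
\E(\|Pe\|^2\mid\mathcal G)&=\sum_i\ell_i\hw_i\sigma^2(W_i)\\
&\le b\Big\{(r+1)\sum_i\hw_i^2\Big\}^{1/2}+\sum_i\hw_i\sigma^2(W_i)I\{\sigma^2(W_i)>b\}.
\end{align*}
By \eqref{eq:w2}, the first term tends to zero in mean, and the second has small mean when $b$ is large. So $\|Pe\|^2\to0$ in probability. Finally, $\hw(\varepsilon^2)\to\E(\varepsilon^2)$ by Fact I.

\smallskip\noindent\emph{Part (b).} Let $\omega_\delta$ be the supremum over $\|\theta-\theta^*\|\le\delta$ of
\[
\|g_\theta-g_{\theta^*}\|^2+\|\partial g_\theta/\partial\theta-\partial g_{\theta^*}/\partial\theta\|.
\]
By dominated convergence, $\E\hw(\omega_\delta)=\E(\omega_\delta)\to0$ as $\delta\to0$. Together with Fact I, this shows that $\widehat J(\theta)=\hw(\partial g_\theta/\partial\theta)$ converges in probability to $J$, uniformly on shrinking neighborhoods of $\theta^*$. The matrices $\widehat U$ and $\widehat\Sigma$ are Gram matrices of projections in $L^2(\hw)$. Their limits are therefore unchanged when $\theta^*$ is replaced by a consistent estimate, and $\widehat V\to V$.

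The first-order condition for $\widehat\theta$ is
\[
\widehat J(\widehat\theta)^\T\widehat V^{-1}\{\hw(g_{\theta^*})+\bar J(\widehat\theta-\theta^*)\}=0,
\]
where $\bar J$ is the average of $\widehat J$ over the segment from $\theta^*$ to $\widehat\theta$. Hence
\[
\sqrt n(\widehat\theta-\theta^*)=-\{(J^\T V^{-1}J)^{-1}J^\T V^{-1}+o_P(1)\}\sqrt n\,\hw(g_{\theta^*}),
\]
and part (a) completes the proof.\qed

\subsection*{Exact intervals (Theorem~\ref{thm:exact})}

The blocks are independent and identically distributed. By Theorem~\ref{thm:pool}, each $T_k$ has mean $\theta=\E(g)$ and variance
\[
v\le\frac{U_h}{n/K-r}+\frac{C_h}{N/K}.
\]
This gives the bound for their average.

Vlassis and Thomas (2026, Theorem 1) proved the following. If $T_1,\dots,T_K$ are independent and nonnegative with means at most $\theta>0$, then the conditional probability $\Pr(\sum_kD_kT_k\le\theta\mid T)$ is at most $\alpha'$ with probability at most $\alpha'$, for every $\alpha'\in[0,1]$. Thus $\Pr\{L(T)>\theta\}\le\alpha/2$; the case $\theta=0$ is trivial. Applying the same statement to $1-T_k$ proves coverage.

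For the length, put $T_0=0$ and $\bar T=(K+1)^{-1}\sum_{k=0}^KT_k$. Write $D_k=E_k/\sum_lE_l$ with independent unit exponential variables $E_0,\dots,E_K$. Then
\[
\sqrt n\Big(\sum_kD_kT_k-\bar T\Big)=\frac{K+1}{\sum_lE_l}\sum_{k=0}^Kc_k(E_k-1),\qquad
c_k=\frac{\sqrt n(T_k-\bar T)}{K+1}.
\]
Here $\max_k|c_k|\le\sqrt n/K\to0$, and
\[
\widehat\sigma^2:=\sum_kc_k^2\le\frac n{K^2}+\frac n{K^2}\sum_{k=1}^K(T_k-\theta)^2.
\]
The last term has mean $nv/K\le\sigma^2+o(1)$. Since $|T_k-\theta|\le1$, its variance is at most $n^2v/K^3=O(n/K^2)\to0$. Thus $\widehat\sigma\le\sigma+o_P(1)$.

Also $(K+1)/\sum_lE_l\to1$ in probability. Lindeberg's theorem, applied conditionally along subsequences on which $\widehat\sigma$ converges, gives
\[
\sqrt n\{\bar T-L(T)\}=z_{\alpha/2}\widehat\sigma+o_P(1)\le z_{\alpha/2}\sigma+o_P(1).
\]
The same bound holds for the upper endpoint, with center $\bar T+1/(K+1)$. Since $\sqrt n/K\to0$, the length bound follows.\qed

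\subsection*{Extensions (Corollaries~\ref{cor:CM}--\ref{cor:ridge})}

For Corollary~\ref{cor:CM}, expand $x_i-\pi(x)$ in an eigenbasis of the covariance operator, apply Theorem~\ref{thm:main}(c) to each coordinate, and sum. The $j$th coordinate has residual variance at most $\sigma_j$. Its residual variance is zero if it is included in $h$.

For Corollary~\ref{cor:active}, apply Theorem~\ref{thm:main} to the population $\nu$ with the $r+1$ auxiliary values $(\pi_i/\nu_i)(1,h_i^\T)^\T$. Call the output $\widetilde w$, and put $\hw_i=\widetilde w_i\pi_i/\nu_i$. Calibration of $\widetilde w$ gives $\sum_i\hw_i=1$ and $\hw(h)=\pi(h)$, and its unbiasedness gives $\E(\hw)=\pi$. The variance bound follows from Theorem~\ref{thm:main}(c), applied to the outcome $\pi_if_i/\nu_i$.

For Corollary~\ref{cor:ridge}, let $\psi_j$ be the principal components of $h$ with eigenvalues $\sigma_j>0$, standardized to be centered and orthonormal in $L^2(\pi)$. The numbers $q_j=\sigma_j/(\sigma_j+\lambda)$ sum to at most $r$. Systematic sampling therefore gives a random set $A$ of at most $r$ indices with $\Pr(j\in A)=q_j$. Run the design with auxiliary function $(\psi_j)_{j\in A}$. The estimator is unbiased given $A$, so
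\[
(n-r)\var\{\hw(f)\}\le\E\Big\{\var_\pi(f)-\sum_{j\in A}\pi(f\psi_j)^2\Big\}
=\var_\pi(f)-\sum_j\frac{\sigma_j}{\sigma_j+\lambda}\,\pi(f\psi_j)^2.
\]
The right side is the minimum of the ridge criterion in the statement.\qed

\end{document}
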